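\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathbb{L}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HoA}{\mathrm{Ho}(\mathrm{DGA})}
\newcommand{\HoQ}{\mathrm{Ho}_{\Q}(\mathrm{Top}_*)}
\newcommand{\HAH}{\mathrm{HAH}}

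\begin{document}

\title{Recovering rational homotopy types from singular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera, Wierstra and Zeinalian showed that a continuous map is an isomorphism on the fundamental group and on the higher rational homotopy groups exactly when it induces a quasi-isomorphism on the cobar construction of the rational singular chains. We remove the assumption that a continuous map is given. We prove that the cobar construction, with its coproduct regarded only up to homotopy, is an equivalence from the corresponding homotopy category of all pointed path-connected spaces to the category of cocommutative Hopf algebras up to homotopy whose zeroth homology is a group algebra. This extends a theorem of Anick to arbitrary fundamental groups. To classify spaces even less is needed: the coassociative coalgebra of chains suffices, together with the decomposition of loop space homology by path components. Finally, we show that for every non-trivial fundamental group the coassociative coalgebra alone does not suffice.
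\end{abstract}

\maketitle

\section{Introduction}

A basic problem of rational homotopy theory is to decide how much algebraic structure on the chains of a space is needed to recover the space. Quillen proved that a strictly cocommutative model of the chains suffices for simply connected spaces \cite{Q69}. In this paper we treat all path-connected spaces, with no hypothesis on the fundamental group and no finiteness hypothesis.

A map of pointed path-connected spaces is a \textit{$\pi_1$-rational homotopy equivalence} if it is an isomorphism on $\pi_1$ and on $\pi_n\otimes\Q$ for $n\geq 2$. These are the maps inverted by the fiberwise $\Q$-completion $\Q^*_\infty$ of Bousfield and Kan \cite{BK72}. We write $\HoQ$ for the category obtained from pointed path-connected spaces by inverting them. Let $C_*(X)$ be the dg coassociative coalgebra of pointed normalized rational singular chains on $X$, and let
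$$\A(X)=\Omega C_*(X)$$
be its cobar construction. This is a dg bialgebra modeling the chains on the based loop space $\Omega_bX$. A map of dg coalgebras is an \textit{$\Omega$-quasi-isomorphism} if its cobar construction is a quasi-isomorphism.

The main theorem of Rivera, Wierstra and Zeinalian in \cite{RWZ19} says that a continuous map $f$ is a $\pi_1$-rational homotopy equivalence if and only if $C_*(f)$ is an $\Omega$-quasi-isomorphism. In other words, $\A$ defines a functor on $\HoQ$ which reflects isomorphisms. The theorem says nothing when no map $f$ is given, and this leaves the following question.

\begin{question}\label{question}
If $C_*(X)$ and $C_*(Y)$ are connected by a zig-zag of $\Omega$-quasi-isomorphisms, are $X$ and $Y$ isomorphic in $\HoQ$? If not, what must be added? Which algebraic objects and morphisms come from topology?
\end{question}

The known answers for general fundamental groups keep a fully commutative structure. G\'omez-Tato, Halperin and Tanr\'e use local systems of commutative dg algebras, under a finite type hypothesis \cite{GHT00}. Rivera, Wierstra and Zeinalian proved in \cite{RWZ22} that the \textit{simplicial cocommutative} coalgebra of chains, up to $\Omega$-quasi-isomorphism, determines $X$ in $\HoQ$. Raptis and Rivera showed that the simplicial coalgebra functor is homotopically fully faithful over an algebraically closed field \cite{RR24}.

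Much less is needed in the simply connected case. Anick showed that dg Lie algebras in positive degrees have the same homotopy category as connected Hopf algebras up to homotopy \cite{An89}. Campos, Petersen, Robert-Nicoud and Wierstra showed that the associative structure alone determines the rational homotopy type \cite{CPRW24}, and that passing to it is faithful \cite{CPRW22}. We determine what becomes of these results when the fundamental group is arbitrary.

Let $\HoA$ be the homotopy category of dg algebras over $\Q$. Let $\HAH$ be the category of cocommutative comonoids $A$ in $\HoA$ such that $H_{<0}(A)=0$ and the bialgebra $H_0(A)$ is a group algebra (Definition \ref{def:hah}). The homotopies expressing coassociativity and cocommutativity are not part of the structure, and no coherence is required of them. Our first result answers the last part of Question \ref{question}.

\begin{theorem}\label{thm:equivalence}
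The functor $\A:\HoQ\to\HAH$ is an equivalence of categories.
\end{theorem}

Thus a morphism $\A(X)\to\A(Y)$ in $\HoA$ is induced by a pointed map $X\to\Q_\infty^*Y$ if and only if it preserves the coproduct and the counit up to homotopy. The map is then unique up to pointed homotopy. For the classification of objects, the coproduct may be discarded except for a small part of its effect on homology.

\begin{theorem}\label{thm:classification}
For pointed path-connected spaces $(X,b)$ and $(Y,c)$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are connected by a zig-zag of $\pi_1$-rational homotopy equivalences.
\item The dg bialgebras $\Omega C_*(X)$ and $\Omega C_*(Y)$ are connected by a zig-zag of quasi-isomorphisms.
\item The dg coassociative coalgebras $C_*(X)$ and $C_*(Y)$ are connected by a zig-zag of $\Omega$-quasi-isomorphisms such that the induced isomorphism $$H_*(\Omega_bX;\Q)\cong H_*(\Omega_cY;\Q)$$ carries the homology of each path component onto the homology of a path component.
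\end{enumerate}
\end{theorem}

The condition on path components is empty for simply connected spaces. Our last result shows that it cannot be dropped in any other case, not even if it is kept in degree zero.

\begin{theorem}\label{thm:sharp}
For every non-trivial group $G$ there are spaces $X$ and $Y$ with fundamental group $G$ such that:
\begin{enumerate}
\item $C_*(X)$ and $C_*(Y)$ are connected by a zig-zag of $\Omega$-quasi-isomorphisms which induces the identity of $\Q[G]$ on the zeroth homology of the cobar constructions;
\item the universal covers of $X$ and $Y$ have non-isomorphic rational cohomology rings.
\end{enumerate}
\end{theorem}

Hence the first part of Question \ref{question} has a positive answer for all spaces with fundamental group $G$ if and only if $G$ is trivial.

In section 3 we prove Theorem \ref{thm:equivalence}. Instead of inducting on generators, we construct the space attached to $A$ as the zero locus of a section of a local system. In section 4 we prove Theorem \ref{thm:classification} by two applications of the gauge argument of \cite{CPRW24}, one on the loop space and one on the universal cover. In section 5 we prove Theorem \ref{thm:sharp}.

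\section{Algebraic Preliminaries}

We work over $\Q$. Algebras are associative and, unless we say otherwise, unital. Coalgebras are coassociative, coaugmented and conilpotent. Spaces are replaced by CW approximations when needed. Call $Y$ \textit{local} if $\pi_nY$ is a $\Q$-vector space for $n\geq2$. The natural map $X\to\Q^*_\infty X$ is a $\pi_1$-rational homotopy equivalence to a local space. Consequently every object of $\HoQ$ is isomorphic to a local one, and the morphisms from $X$ to a local space $Y$ are the pointed homotopy classes $[X,Y]_*$.

\subsection{The cobar construction}\label{sec:cobar}

For a simplicial set $K$, let $V(K)=s^{-1}N_*K$ be the desuspension of its unreduced normalized chains. An $n$-simplex $\sigma$ gives an element $[\sigma]$ of degree $n-1$. The Alexander--Whitney coproduct defines a differential on the tensor algebra $TV(K)$ by
\begin{equation}\label{eq:AW}
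d[\sigma]=-[\partial\sigma]+\sum_{i=0}^n(-1)^i[\sigma_{0\dots i}][\sigma_{i\dots n}].
\end{equation}
Put $x_\sigma=1+[\sigma]$ if $n=1$ and $x_\sigma=[\sigma]$ if $n\geq2$. For $n\geq1$ the formula becomes
\begin{equation}\label{eq:AW2}
dx_\sigma=\sum_{0<i<n}(-1)^i\big(x_{\sigma_{0\dots i}}x_{\sigma_{i\dots n}}-x_{d_i\sigma}\big)+[\sigma_0]x_\sigma+(-1)^nx_\sigma[\sigma_n].
\end{equation}
Let $K=\mathrm{Sing}(X,b)$ consist of the singular simplices with all vertices at $b$, so that $C_*(X)=N_*K$. Then $\A(X)$ is obtained from $TV(K)$ by setting the vertex generator equal to zero.

A \textit{$G$-grading} of a dg algebra is a decomposition into subcomplexes $A=\bigoplus_{g\in G}A^{(g)}$ with $A^{(g)}A^{(h)}\subset A^{(gh)}$. Maps preserving it are called \textit{homogeneous}. By \eqref{eq:AW2}, $\A(X)$ is graded by $\pi_1X$, with $x_\sigma$ placed in the class of the edge from the first to the last vertex of $\sigma$.

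We use the following form of Adams' theorem.

\begin{theorem}[\cite{RZ18}, \cite{RWZ19}]\label{thm:adams}
There is a natural dg bialgebra structure on $\A(X)$, with coproduct $\nabla$, and a natural quasi-isomorphism of dg bialgebras from $\A(X)$ to the normalized cubical chains on $\Omega_bX$.
\end{theorem}

Adams' map sends $x_\sigma$ to a cube of paths in $\sigma$ from its first to its last vertex. So the grading of $\A(X)$ corresponds to the decomposition of $\Omega_bX$ into path components. Triangulating cubes identifies the target, up to quasi-isomorphism of dg bialgebras, with the normalized singular chains under the shuffle product and the Alexander--Whitney coproduct. The Alexander--Whitney map is a dg algebra map which is left inverse to the shuffle map. Therefore $\nabla$ represents in $\HoA$ the diagonal of $X$ followed by the K\"unneth equivalence.

\begin{remark}\label{rem:zigzag}
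An isomorphism $\A(X)\cong\A(Y)$ in $\HoA$ which preserves the augmentation on $H_0$ is induced by a zig-zag of $\Omega$-quasi-isomorphisms. Indeed, $\A(X)$ is cofibrant, so the isomorphism is represented by a dg algebra map, which is necessarily augmented. The zig-zag is $C_*(X)\to B\A(X)\to B\A(Y)\leftarrow C_*(Y)$, where $B$ is the bar construction \cite[Chapter 2]{LV12}.
\end{remark}

\subsection{Hopf algebras up to homotopy}\label{sec:hah}

\begin{definition}\label{def:hah}
An object of $\HAH$ is a dg algebra $A$ with $H_{<0}(A)=0$, together with morphisms $\nabla:A\to A\otimes A$ and $\epsilon:A\to\Q$ in $\HoA$. We require that $\nabla$ be coassociative, cocommutative and counital in $\HoA$, and that the bialgebra $H_0(A)$ be isomorphic to a group algebra. The morphisms of $\HAH$ are the morphisms of $\HoA$ which commute with $\nabla$ and $\epsilon$.
\end{definition}

Let $A\in\HAH$, put $H=H_*(A)$, and let $G$ be the group of group-like elements of $H_0$. The coaction $H\to H\otimes H_0=H\otimes\Q[G]$ defines a $G$-grading of $H$. By coassociativity and cocommutativity, each $H^{(g)}$ is a subcoalgebra. Moreover $H^{(g)}=Ug$, where $U=H^{(1)}$ is a connected cocommutative Hopf algebra.

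By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite[Appendix B]{Q69}, $U$ is the enveloping algebra of the Lie algebra $P$ of primitives of $H$, and symmetrization is an isomorphism of coalgebras $\bigoplus_jS^jP\cong U$. In particular, a morphism of $\HAH$ is invertible as soon as it is bijective on $G$ and on $P$. For $A=\A(X)$ we have $G=\pi_1X$, the grading is the one by path components, and the Hurewicz map identifies $\pi_{n+1}X\otimes\Q$ with $P_n$ for $n\geq1$.

\subsection{Units and local systems}\label{sec:units}

In this subsection and in section 3, algebras, modules and limits are understood in the derived, $\infty$-categorical sense \cite{Lu17}.

A \textit{local system} on a pointed connected space $Z$ is a functor $\mathbf V$ from $Z$ to the derived $\infty$-category of $\Q$. Limits, colimits and tensor products are computed stalkwise. We write $H_*(\mathbf V)$ for the homology of the stalk at the base point; it detects equivalences. Let $|\mathbf V|\to Z$ be the fibration whose fiber at $z$ is the component of zero in $\Omega^\infty\mathbf V_z$. It has a zero section, so there are split extensions
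$$1\to H_n(\mathbf V)\to\pi_n|\mathbf V|\to\pi_nZ\to1\qquad(n\geq1).$$
A pointed section $\sigma$ of $|\mathbf V|$ thus defines functions
$$\dot\sigma:\pi_nZ\to H_n(\mathbf V),\qquad \dot\sigma(x)=\sigma_*(x)\,0_*(x)^{-1},$$
which are natural in $Z$ and in $\mathbf V$.

For a dg algebra $R$, let $BGL_1R$ be the space of right $R$-modules equivalent to $R$, pointed at $R$. Then $\pi_1BGL_1R=H_0(R)^\times$ and $\pi_{n+1}BGL_1R=H_n(R)$ for $n\geq1$. A map $f:R\to R'$ induces a pointed map $f_!$ by extension of scalars. We need three standard facts (see \cite{ABGHR14}).
\begin{enumerate}
\item[(U1)] There is a natural bijection $\Hom_{\HoA}(\A(X),R)\cong[X,BGL_1R]_*$, written $\phi\mapsto\hat\phi$. On homotopy groups, $\hat\phi$ is the Hurewicz map of $\Omega_bX$ followed by $\phi_*$.
\item[(U2)] Under this bijection $(\phi\otimes\phi')\nabla$ corresponds to $x\mapsto\hat\phi(x)\otimes\hat\phi'(x)$.
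\item[(U3)] The assignment $M\mapsto\End_R(M)$ is a local system of algebras on $BGL_1R$ with stalk $R$. It is compatible with tensor products, and there are natural maps $\End_R(M)\to\End_{R'}(f_!M)$. The map $u\mapsto u-1$ identifies the identity component of the space of loops at $M$ with the component of zero in $\Omega^\infty\End_R(M)$.
\end{enumerate}

\subsection{Lie algebras and related constructions}

The next lemma is a form of the criterion of Campos, Petersen, Robert-Nicoud and Wierstra \cite[Theorem 1.7]{CPRW24}. We include a short proof.

\begin{lemma}\label{lem:gauge}
Let $\mathfrak g=\prod_{n\geq0}\mathfrak g(n)$ be a graded Lie algebra with an additional weight $n$ which is additive under brackets. Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be a decomposition compatible with degree and weight, with $[\mathfrak h,\mathfrak h]\subset\mathfrak h$ and $[\mathfrak h,\mathfrak m]\subset\mathfrak m$. Suppose that $x,y\in\mathfrak h$ satisfy $y=e^{\ad c}x$ for some $c\in\mathfrak g$ of degree zero and positive weight. Then the same holds for some $c\in\mathfrak h$ of degree zero and positive weight.
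\end{lemma}

\begin{proof}
Solving the Baker--Campbell--Hausdorff formula one weight at a time, write $e^c=e^ae^b$ with $a\in\mathfrak m$ and $b\in\mathfrak h$, both of degree zero and positive weight. Put $x'=e^{\ad b}x\in\mathfrak h$. Then
$$y-x'=[a,x']+\tfrac12[a,[a,x']]+\cdots.$$
If $[a,x']\neq0$, its component of lowest weight lies in $\mathfrak m$ and is also a component of $y-x'\in\mathfrak h$, which is impossible. Hence $y=x'$.
\end{proof}

We write $\hT V=\prod_nV^{\otimes n}$, and $\hL V\subset\hT V$ for the completed free Lie algebra. Morphisms and derivations of these are assumed to be continuous and to send $V$ into the augmentation ideal. Their \textit{linear part} is the component of word length one on $V$.

\begin{theorem}\label{thm:liemodels}
There is a functor $K\mapsto\mathfrak L(K)=(\hL V(K),d_{\mathfrak L})$ from simplicial sets to complete dg Lie algebras, with a right adjoint $\langle-\rangle$, such that:
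\begin{enumerate}
\item Simplicial maps act through their linear action on $V(K)$. The differential $d_{\mathfrak L}$ has the same linear part as \eqref{eq:AW} and agrees with it on vertices.
\item If $K$ is simply connected, then $\langle\mathfrak L(K)\rangle$ has two components: that of the Maurer--Cartan element $0$, and one which we call $K_\Q$. The unit $K\to K_\Q$ is a rationalization.
\item A morphism $\mathfrak L(K)\to\mathfrak L(K')$ whose linear part is a quasi-isomorphism induces a weak equivalence $\langle\mathfrak L(K)\rangle\to\langle\mathfrak L(K')\rangle$.
\end{enumerate}
\end{theorem}

The functors and (1) are due to Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT20}, up to the signs of the generators. Part (2) is proved there in finite type and by F\'elix, Fuentes and Murillo \cite{FFM24} in general. Part (3) is the Goldman--Millson theorem \cite{DR15}, since $\langle L\rangle$ is naturally equivalent to the Maurer--Cartan simplicial set of $L$ \cite{BFMT17}.

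\begin{lemma}\label{lem:acyclic}
There is an isomorphism of dg algebras $(\hT V(K),d)\cong(\hT V(K),d_{\mathfrak L})$, natural in $K$, whose linear part is the identity.
\end{lemma}

\begin{proof}
By acyclic models, the complex of natural maps $N_*K\to(N_*K)^{\otimes n}$ has homology $\Q$ in degree zero, detected on the one-point simplicial set. Let $d_1$ be the common linear part of the two differentials. Suppose they agree on generators in word lengths less than $n$, where $n\geq2$. The length $n$ part $w$ of $d-d_{\mathfrak L}$ satisfies $[d_1,w]=0$, so it is a cycle of degree $n-2$ in that complex. It is a boundary, because either $n>2$, or $n=2$ and it vanishes on the point. Write $w=[d_1,c]$ with $c$ a natural derivation of length $n$. Then $e^{\ad c}d$ agrees with $d_{\mathfrak L}$ through length $n$. The infinite composite of the automorphisms $e^c$ converges.
\end{proof}

\section{Hopf algebras up to homotopy and non-simply-connected spaces}

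In this section we prove Theorem \ref{thm:equivalence}. Fix $A\in\HAH$ and representatives of $\nabla$ and $\epsilon$, and let $H$, $G$, $U$, $P$ be as in section \ref{sec:hah}. We write $\mu$ and $\eta$ for the product and the unit, and $\tau$ for the symmetry of a tensor square. Define $\delta:H\to H^{\otimes2}$ and $\delta:H^{\otimes2}\to H^{\otimes3}$ by
\begin{align*}
\delta x&=1\otimes x-\nabla x+x\otimes1,\\
\delta z&=1\otimes z-(\nabla\otimes\id)z+(\id\otimes\nabla)z-z\otimes1.
\end{align*}
Then $\delta\delta=0$. On $H$ we have $\tau\delta=\delta$ and $\ker\delta=P$.

For $k=1,2$, let $B_k$ be the connected covering space of $BGL_1(A^{\otimes k})$ corresponding to the subgroup $\{g^{\otimes k}\}\cong G$. There are pointed maps
$$\alpha,\beta:B_1\to B_2,\qquad\alpha(M)=\nabla_!M,\quad\beta(M)=M\otimes M.$$
Both are the identity on $\pi_1=G$, and $\beta_*-\alpha_*=\delta$ on the higher homotopy groups.

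\begin{definition}
Let $E$ be the component of the base point in the homotopy equalizer of $\alpha$ and $\beta$. A point of $E$ consists of a point $M$ of $B_1$ and a path $J:\nabla_!M\simeq M\otimes M$ in $B_2$.
\end{definition}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item A morphism $\phi:\A(X)\to A$ of $\HoA$ belongs to $\HAH$ if and only if $\hat\phi$ lifts to a pointed map $X\to E$.
\item The fiber $F$ of $E\to B_1$ is the identity component of $GL_1(A\otimes A)$. For $n\geq1$ there is an exact sequence
\begin{equation}\label{eq:piE}
1\to(H^{\otimes2}/\delta H)_n\to\pi_nE\to\Pi_n\to1,
\end{equation}
where $\Pi_n\subset\pi_nB_1$ is $G$ for $n=1$ and $P_{n-1}$ for $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism of $\HAH$ preserves group-like elements, so $\hat\phi$ lifts to $B_1$. For such a lift, (U1) and (U2) show that $\nabla\phi=(\phi\otimes\phi)\nabla$ if and only if $\alpha\hat\phi$ and $\beta\hat\phi$ are pointed homotopic. This is equivalent to the existence of a lift to $E$. The counit is then preserved, since a morphism $\A(X)\to\Q$ is determined by its effect on $H_0$.

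(2) The fiber of the whole equalizer is the loop space of $B_2$. The group $\pi_1B_1=G$ acts on its set of components $G$ by conjugation, so it fixes the identity component. This identifies $F$. The boundary map $\pi_{n+1}B_1\to\pi_nF$ is $\pm\delta$, which gives \eqref{eq:piE}.
\end{proof}

Let $\mathbf A$ be the local system $(M,J)\mapsto\End_A(M)$ on $E$, so that $H_*(\mathbf A)=H$. Call a linear map $H^{\otimes k}\to H^{\otimes l}$ \textit{admissible} if it is induced by a map of local systems $\mathbf A^{\otimes k}\to\mathbf A^{\otimes l}$. Admissible maps are closed under linear combinations, composites and tensor products.

By (U3), the maps $\mu$, $\eta$, $\epsilon$ and the permutations are admissible. So is $\nabla$, which is induced by
$$\End(M)\to\End(\nabla_!M)\overset{J}{\simeq}\End(M\otimes M)\simeq\End(M)\otimes\End(M).$$
Let $\lambda:H\to H_0=\Q[G]\to\Q$ take the coefficient of the identity element. It is admissible, because $\mathbf A$ maps to its zeroth homology, on which $\pi_1E$ acts through conjugation by $G$. Hence the projection $\kappa=(\lambda\otimes\id)\nabla$ of $H$ onto $U$ is admissible.

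\begin{lemma}\label{lem:fitting}
Let $f$ be an admissible endomorphism of $H^{\otimes k}$ such that $H^{\otimes k}=\ker f\oplus\im f$. There are a local system $\mathbf V$ with $H_*(\mathbf V)=\im f$ and maps $\mathbf V\to\mathbf A^{\otimes k}\to\mathbf V$ inducing the inclusion and the projection. In particular the projection is admissible. So is the map $f^+$ which is zero on $\ker f$ and inverse to $f$ on $\im f$.
\end{lemma}

\begin{proof}
Choose a map of local systems $\mathbf f$ inducing $f$. Let $\mathbf V$ be the limit of the tower of iterates of $\mathbf f$, and $\mathbf V'$ the colimit of the corresponding telescope. Since $f$ is bijective on its image, there is no $\lim^1$ term, and both have homology $\im f$. The composite $\mathbf V\to\mathbf A^{\otimes k}\to\mathbf V'$ is therefore an equivalence, which gives the two maps. The endomorphism of $\mathbf V$ obtained from $\mathbf f$ is an equivalence, and its inverse gives $f^+$.
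\end{proof}

The admissible map $\mu\nabla\kappa$ is multiplication by $2^j$ on $S^jP\subset U$ and is zero on $H^{(g)}$ for $g\neq1$. Apply Lemma \ref{lem:fitting} to $\mu\nabla\kappa-2$. We find that the projection $e:H\to H$ onto $P$ along the other summands is admissible, and we obtain a map $\mathbf K\to\mathbf A$ with $H_*(\mathbf K)=\ker e$.

It is classical that symmetric $2$-cocycles for $\delta$ are coboundaries in characteristic zero. We need this fact to be witnessed by admissible maps.

\begin{proposition}\label{prop:contraction}
There are admissible maps $r$, $h$, $h'$ such that
$$\id=\delta r+h\delta+h'(\id-\tau)\qquad\text{on }H^{\otimes2}.$$
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the vector space of endomorphisms of $H^{\otimes2}$ of the form on the right. Put $\chi=\epsilon-\lambda$ and $\rho=\kappa+\eta\chi$. Thus $\rho$ is the identity on $U$ and is $\eta\epsilon$ on the other components of $H$. It is a coalgebra retraction onto $U$, so its tensor powers commute with $\delta$ and $\tau$.

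Let $s$ and $s'$ apply $\chi$ to the first and to the last factor of a tensor. Using $\chi(1)=0$ and $(\chi\otimes\id)\nabla=(\id\otimes\chi)\nabla=\id-\kappa$, one computes on $H^{\otimes2}$ that
$$\rho\otimes\id=\id+\delta s+s\delta,\qquad\id\otimes\rho=\id+\delta s'-s'\delta.$$
Composing these and using $\delta\delta=0$ gives $\id-\rho\otimes\rho\in\mathcal I$. It remains to prove that $\rho\otimes\rho\in\mathcal I$.

Put $m=\mu(\id\otimes e)$ and $\nu=m\nabla\kappa$. The map $\nu$ is multiplication by $j$ on $S^jP$ and is zero on the other components of $H$. Put $\nu_2=\nu\otimes\id+\id\otimes\nu$. For $z=a\otimes b\in U^{\otimes2}$ we have
$$(\id\otimes m)\delta z=1\otimes mz-\nabla a\cdot(1\otimes eb)+(\id\otimes\nu)z.$$
Apply $\id+\tau$. Since $\nabla a$ is symmetric and $eb$ is primitive, the middle term becomes $-\nabla(mz)$. The last term becomes $\nu_2z-(\nu\otimes\id)(\id-\tau)z$. Therefore
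\begin{equation}\label{eq:euler}
\nu_2=-\delta m+(\id+\tau)(\id\otimes m)\delta+(\nu\otimes\id)(\id-\tau)\qquad\text{on }U^{\otimes2}.
\end{equation}
Both $\nu$ and $\nu_2$ are diagonalizable, and $\nu_2\delta=\delta\nu$ on $U$. So $\nu^+$ and $\nu_2^+$ are admissible, and $\nu_2^+\delta=\delta\nu^+$ on $U$. Compose \eqref{eq:euler} with $\nu_2^+$ on the left and with $\rho\otimes\rho$ on the right. This shows that
$$\rho\otimes\rho-\eta\epsilon\otimes\eta\epsilon=\nu_2^+\nu_2(\rho\otimes\rho)\in\mathcal I.$$
Finally $\eta\epsilon\otimes\eta\epsilon=\delta\eta(\epsilon\otimes\epsilon)\in\mathcal I$, because $\delta1=1\otimes1$.
\end{proof}

Put $q=h\delta+h'(\id-\tau)=\id-\delta r$. The first expression gives $q\delta=0$. The second then shows that $q$ is idempotent with kernel $\delta H$. Lemma \ref{lem:fitting} provides maps $\mathbf Q\to\mathbf A^{\otimes2}\to\mathbf Q$, where $H_*(\mathbf Q)=\im q$ is a complement to $\delta H$.

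\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
For full faithfulness, let $Y$ be local and take $A=\A(Y)$. By Lemma \ref{lem:E}(1), the identity of $A$ gives a pointed map $j:Y\to E$. Let $i:Y\to B_1$ be its projection. By (U1) and section \ref{sec:hah}, $i$ maps $\pi_nY$ isomorphically onto $\Pi_n$ for every $n\geq1$. For $f:X\to Y$, the map corresponding to $\A(f)$ under (U1) is the projection of $if$ to $BGL_1A$.

\smallskip
\noindent\textit{The functor is faithful.} Let $Y^{[2]}$ be the homotopy pullback $Y\times_{B_1}Y$. By (U3), a point $w$ in the fiber of $|j^*\mathbf K|$ over $y$ gives a loop $1+w$ at $i(y)$. This defines a pointed map
$$|j^*\mathbf K|\to Y^{[2]},\qquad(y,w)\mapsto(y,y,1+w).$$
Regard it as a map over $Y$ by the first projection. The fiber of the target is the homotopy fiber of $i$, which is connected and has $\pi_n=H_n/P_n$. On the homotopy groups of the fibers our map is the isomorphism $(\ker e)_n\to H_n/P_n$. So it is an equivalence, and consequently the two projections $Y^{[2]}\to Y$ are pointed homotopic.

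If $f,f':X\to Y$ satisfy $\A(f)=\A(f')$ in $\HoA$, then $if$ and $if'$ are pointed homotopic. The pair $(f,f')$ then lifts to $Y^{[2]}$, and so $f\simeq f'$.

\smallskip
\noindent\textit{The functor is full.} Write $j(y)=(i(y),J_y)$ and consider the pointed map
$$|j^*\mathbf Q|\to E,\qquad(y,z)\mapsto\big(i(y),(1+z)\circ J_y\big).$$
It covers $i:Y\to B_1$. On homotopy groups it therefore maps the extension of $\pi_nY$ by $H_n(\mathbf Q)$ to the extension \eqref{eq:piE}. On the two ends it is given by the isomorphisms $\pi_nY\to\Pi_n$ and $(\im q)_n\to(H^{\otimes2}/\delta H)_n$. So it is an equivalence, and $E\to B_1$ factors through $i$ up to pointed homotopy.

If $\phi:\A(X)\to\A(Y)$ is a morphism of $\HAH$, then $\hat\phi$ lifts to $E$, and hence factors through $Y$. That is, $\phi=\A(f)$ for some $f:X\to Y$.

\smallskip
\noindent\textit{The functor is essentially surjective.} Let $A\in\HAH$ be arbitrary. Choose homotopies of algebra maps $a:(\nabla\otimes\id)\nabla\simeq(\id\otimes\nabla)\nabla$ and $c:\tau\nabla\simeq\nabla$. They induce natural equivalences between the corresponding extension of scalars functors, which are the identity on the free module. For $(M,J)\in E$ we obtain automorphisms
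\begin{align*}
\Phi&=(\id\otimes J)\circ(\id\otimes\nabla)_!J\circ a\circ\big((\nabla\otimes\id)_!J\big)^{-1}\circ(J\otimes\id)^{-1}&&\text{of }M^{\otimes3},\\
\Sigma&=J\circ c\circ(\tau_!J)^{-1}&&\text{of }M^{\otimes2},
\end{align*}
where $\tau_!(M\otimes M)$ is identified with $M\otimes M$ by the symmetry. Both are the identity at the base point. As $E$ is connected, $\omega=(\Phi-1,\Sigma-1)$ is a pointed section of $|\mathbf A^{\otimes3}\oplus\mathbf A^{\otimes2}|$.

Over the fiber $F$ we have $M=A$ and $J\in GL_1(A\otimes A)$, and the formulas read
$$\Phi=(1\otimes J)\cdot(\id\otimes\nabla)(J)\cdot(\nabla\otimes\id)(J)^{-1}\cdot(J\otimes1)^{-1},\qquad\Sigma=J\cdot\tau(J)^{-1}.$$
Multiplication of units induces addition on higher homotopy groups. Hence $\dot\omega(z)=(\delta z,z-\tau z)$ on the image of any $z\in\pi_nF=(H^{\otimes2})_n$.

Choose maps of local systems inducing $h$ and $h'$, and let $\sigma$ be the image of $\omega$ under
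$$\mathbf A^{\otimes3}\oplus\mathbf A^{\otimes2}\xrightarrow{(h,h')}\mathbf A^{\otimes2}\to\mathbf Q.$$
By naturality $\dot\sigma(z)=qz$. Thus $\dot\sigma:\pi_nE\to H_n(\mathbf Q)$ restricts to a bijection on the subgroup $(H^{\otimes2}/\delta H)_n$ of \eqref{eq:piE}, for every $n\geq1$.

Let $Y$ be the zero locus of $\sigma$: its points are pairs consisting of $x\in E$ and a path from $0$ to $\sigma(x)$ in the fiber of $|\mathbf Q|$ over $x$. The fiber of $Y\to E$ has $\pi_{n-1}=H_n(\mathbf Q)$, and the boundary map is $\dot\sigma$, up to precomposition with inversion. These boundary maps are surjective. So $Y$ is connected and $\pi_nY$ is the subgroup $\dot\sigma^{-1}(0)$ of $\pi_nE$.

For $n\geq2$ the map $\dot\sigma$ is a homomorphism, so $\pi_nY$ is a complement to $(H^{\otimes2}/\delta H)_n$. For $n=1$ the same conclusion holds: $\pi_1Y$ is the stabilizer of the base point for the action of $\pi_1E$ on the components of the fiber, and the normal subgroup $(H^{\otimes2}/\delta H)_1$ acts simply transitively on these components. Hence $\pi_nY\to\Pi_n$ is an isomorphism for all $n\geq1$.

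By Lemma \ref{lem:E}(1), the map $Y\to E$ gives a morphism $\A(Y)\to A$ of $\HAH$. By (U1) it is bijective on group-like elements and on primitives. It is therefore an isomorphism.
\end{proof}

\section{Coassociative coalgebras and the classification of spaces}

In this section we prove Theorem \ref{thm:classification}. We first make an equivalence of cobar constructions homogeneous. We then lift it to the universal covers, and finally replace it by an equivariant map of Lie models.

\begin{proposition}\label{prop:graded}
Let $A$ and $A'$ be non-negatively graded dg algebras with $G$-gradings, and assume that the underlying algebra of $A$ is free on homogeneous generators. Suppose that an isomorphism $A\cong A'$ in $\HoA$ induces a homogeneous map $\phi$ on homology. Then $\phi$ is induced by a homogeneous quasi-isomorphism of dg algebras $A\to A'$.
\end{proposition}

\begin{proof}
Forget the units for the moment, and identify both homologies with one $G$-graded space $H$ by means of $\phi$. Homotopy transfer along homogeneous contractions \cite[Chapter 9]{LV12} gives homogeneous minimal $A_\infty$-structures $m,m'$ on $H$. It also gives homogeneous $A_\infty$-quasi-isomorphisms $(H,m)\to A$ and $(H,m')\to A'$ inducing the identity on homology. The hypothesis provides an $A_\infty$-isomorphism $(H,m)\to(H,m')$ with linear part the identity. Taking its logarithm, we get $m'=e^{\ad c}m$ in the Lie algebra of coderivations
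$$\mathfrak g=\prod_{n\geq1}\Hom\big((sH)^{\otimes n},sH\big),$$
where the $n$th factor has weight $n-1$, and $c$ has degree zero and positive weight.

Let $\mathfrak h\subset\mathfrak g$ consist of the homogeneous maps. Let $\mathfrak m$ consist of the maps whose component from $sH^{(g_1)}\otimes\dots\otimes sH^{(g_n)}$ to $sH^{(g_1\cdots g_n)}$ vanishes for all $g_1,\dots,g_n$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$. By cancellation in $G$, a partial composite of an element of $\mathfrak h$ with an element of $\mathfrak m$, in either order, lies in $\mathfrak m$. Lemma \ref{lem:gauge} now gives a homogeneous $A_\infty$-isomorphism $(H,m)\to(H,m')$ with linear part the identity. Let $R$ be the non-unital bar-cobar construction of $(H,m)$. We obtain homogeneous quasi-isomorphisms of non-unital dg algebras $A\leftarrow R\to A'$ inducing $\phi$.

It remains to restore the units. Let $R^+$ be $R$ with a unit adjoined, and let $M=B(A,R^+,A')$ be the two-sided bar construction. It is a $G$-graded unital $(A,A')$-bimodule with a cycle $z=1\otimes1$. Since $H_*(R^+)\cong H\times\Q$, the K\"unneth spectral sequence gives $H_*(M)=H$. Thus $a\mapsto az$ and $a'\mapsto za'$ are quasi-isomorphisms onto the homology of $M$, and they differ there by $\phi$.

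Let $S=(A\times A')\oplus s^{-1}M$ be the square-zero extension, with its differential twisted by the derivation $(a,a')\mapsto s^{-1}(az-za')$. This is a unital $G$-graded dg algebra. The projections $A\leftarrow S\to A'$ are surjective homogeneous quasi-isomorphisms inducing $\phi$. By induction on the degree of the generators of $A$, the first projection has a homogeneous dg algebra section.
\end{proof}

For a space $X$ with fundamental group $G$, we write $\widetilde X$ for the universal cover of $\mathrm{Sing}(X,b)$. Its simplices are the pairs $(g,\sigma)$, where $g\in G$ is the first vertex of the lift of $\sigma$. In particular $V(\widetilde X)$ is a bounded below complex of free $\Q[G]$-modules.

\begin{proposition}\label{prop:cover}
Let $X$ and $Y$ have fundamental group $G$. A homogeneous quasi-isomorphism $f:\A(X)\to\A(Y)$ which is the identity on $H_0=\Q[G]$ induces a $G$-equivariant dg algebra map
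$$(\hT V(\widetilde X),d)\to(\hT V(\widetilde Y),d)$$
whose linear part is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For an augmented $G$-graded dg algebra $A$, let $\Cov(A)$ be the algebra generated by symbols $v_g$ of degree $-1$ and symbols $(g,a)$ of degree $|a|$, linear in $a$, for $g\in G$ and $a\in A$. The relations and the differential are, for $a\in A^{(h)}$,
\begin{gather*}
(g,1)=1,\qquad(g,a)(gh,a')=(g,aa'),\\
dv_g=v_g^2,\qquad d(g,a)=(g,da)+v_g\,(g,a)-(-1)^{|a|}(g,a)\,v_{gh}.
\end{gather*}
It is augmented by $v_g\mapsto0$ and $(g,a)\mapsto\epsilon(a)$. The group $G$ acts by left translation on the index $g$. The construction is functorial for homogeneous augmented maps.

For $A=\A(X)$, the algebra $\Cov(A)$ is free on the $v_g$ and the $(g,x_\sigma)$. Formula \eqref{eq:AW2} identifies it with $(TV(\widetilde X),d)$, by sending $v_g$ to the vertex generator $[g]$ and $(g,x_\sigma)$ to $x_{(g,\sigma)}$. The map $f$ is augmented, because it is so on $H_0$. We take the completion of $\Cov(f)$.

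Its linear part is the identity on the subcomplex spanned by the vertices. Let $I$ be the augmentation ideal of $A$. The map $A\to H_0(A)=\Q[G]$ sends $a\in A^{(h)}$ to $\epsilon(a)h$. It follows that
$$(g,a)-\epsilon(a)\longmapsto g\otimes(a-\epsilon(a))$$
respects the relations modulo decomposables. As $I$ is a free left $A$-module on the $[\sigma]$, this map identifies the quotient of $V(\widetilde X)$ by the vertices with $\Q[G]\otimes_AI$, compatibly with $f$. Since $I$ is free and non-negatively graded, this tensor product is the derived one. So $f$ induces a quasi-isomorphism on the quotients as well.
\end{proof}

The next statement is an equivariant version of the main argument of \cite{CPRW24}.

\begin{proposition}\label{prop:lie}
Let $V,V'$ be bounded below graded free $\Q[G]$-modules, and let $D,D'$ be equivariant differentials on $\hL V$ and $\hL V'$. Let $\Theta:(\hT V,D)\to(\hT V',D')$ be an equivariant dg algebra map whose linear part is a quasi-isomorphism. Then there is an equivariant dg Lie algebra map $(\hL V,D)\to(\hL V',D')$ with the same linear part.
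\end{proposition}

\begin{proof}
We first reduce to an isomorphism. Let $Z$ be the contractible complex with generators $z$ and $Dz$ for $z\in V'$, and put $W=V\oplus Z$. Extend $\Theta$ to $\Theta_1:\hT W\to\hT V'$ by $z\mapsto z$ and $Dz\mapsto D'z$. The linear part of $\Theta_1$ is a surjective quasi-isomorphism. Its kernel $Z'$ is a bounded below acyclic complex of projective $\Q[G]$-modules, so it is equivariantly contractible. We may therefore write $W=V'\oplus Z'$ as complexes of $\Q[G]$-modules, with the linear part of $\Theta_1$ as the first projection. Extend $D'$ to $\hL W$ by the linear differential of $Z'$. Now $D$ and $D'$ are differentials on $\hL W$ with the same linear part $D_1$.

Let $\pi:\hT W\to\hT V'$ be the projection. We construct an equivariant automorphism $\Theta_2$ of $\hT W$, with linear part the identity, such that $\pi\Theta_2=\Theta_1$ and $D'\Theta_2=\Theta_2D$. Begin with the algebra map $w\mapsto\Theta_1(w)+\mathrm{pr}_{Z'}(w)$, which has all these properties except the last. The defect $D'\Theta_2-\Theta_2D$ takes values in $\ker\pi$. Its first non-zero component on $W$, of length $n\geq2$ say, anticommutes with $D_1$. The length $n$ part of $\ker\pi$ is equivariantly contractible, being a sum of tensor products which each have a factor $Z'$. So we can remove this component by changing $\Theta_2$ in length $n$ by a map into $\ker\pi$. These corrections converge.

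With $c=\log\Theta_2$ we now have $D'=e^{\ad c}D$ in the Lie algebra of equivariant derivations $\mathfrak g=\prod_{n\geq1}\Hom_G(W,W^{\otimes n})$. By the Poincar\'e--Birkhoff--Witt theorem, the augmentation ideal of $TW$ is $\LL W\oplus\mathbb M$, where $\mathbb M$ is the image of $S^{\geq2}(\LL W)$ under symmetrization. Let $\mathfrak h$ and $\mathfrak m$ consist of the derivations which send $W$ into the completions of $\LL W$ and of $\mathbb M$, respectively.

Let $x\in\mathfrak h$, $a\in\mathfrak m$ and $w\in W$. Derivations of $\LL W$ preserve $\mathbb M$, so $x(a(w))$ lies in the completion of $\mathbb M$. So does $a(x(w))$, because it is a sum of iterated brackets of one element of $\mathbb M$ with elements of $W$. Hence $[\mathfrak h,\mathfrak m]\subset\mathfrak m$. Lemma \ref{lem:gauge} gives an equivariant isomorphism $(\hL W,D)\to(\hL W,D')$ with linear part the identity. Compose it with the inclusion of $\hL V$ and the projection to $\hL V'$.
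\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
That (1) implies (2) follows from Theorem \ref{thm:adams} and the main theorem of \cite{RWZ19}. A zig-zag as in (2) induces an isomorphism of bialgebras on homology, and this respects path components by section \ref{sec:hah}. So (2) implies (3), by Remark \ref{rem:zigzag}.

Assume (3), and let $\phi$ be the induced isomorphism on homology. In degree zero it sends each element of $\pi_1X$ to a scalar multiple of an element of $\pi_1Y$. The scalar is $1$, because $\phi$ preserves augmentations. Thus $\phi$ identifies both fundamental groups with one group $G$, and it is homogeneous.

Proposition \ref{prop:graded} gives a homogeneous quasi-isomorphism $\A(X)\to\A(Y)$ inducing $\phi$. Apply Proposition \ref{prop:cover} and then Lemma \ref{lem:acyclic}, whose isomorphisms are equivariant by naturality. We obtain an equivariant map $(\hT V(\widetilde X),d_{\mathfrak L})\to(\hT V(\widetilde Y),d_{\mathfrak L})$ whose linear part is a quasi-isomorphism. Proposition \ref{prop:lie} replaces it by an equivariant map $\Psi:\mathfrak L(\widetilde X)\to\mathfrak L(\widetilde Y)$ with the same property.

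By Theorem \ref{thm:liemodels}, $\langle\Psi\rangle$ is a weak equivalence. It preserves the component of $0$, so it restricts to the other components. This gives $G$-equivariant rational equivalences of simply connected simplicial sets
$$\widetilde X\longrightarrow\widetilde X_\Q\longrightarrow\widetilde Y_\Q\longleftarrow\widetilde Y.$$
Their Borel constructions form a zig-zag of $\pi_1$-rational homotopy equivalences over $BG$ between $X$ and $Y$. It is made pointed by choosing a path in $\widetilde Y_\Q$ between the images of the two base points.
\end{proof}

\begin{remark}
The equivalence just constructed induces the given isomorphism of fundamental groups. We do not claim that it induces the given isomorphism in $\HoA$. By Theorem \ref{thm:equivalence}, that is possible exactly when the given isomorphism preserves $\nabla$ up to homotopy.
\end{remark}

\section{The coassociative coalgebra alone}

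In this section we prove Theorem \ref{thm:sharp}. The idea is that multiplying generators by units of a group algebra can turn the smash product of one commutative ring into that of another. This is a twist in the spirit of Zhang \cite{Z96}.

Let $G$ be a non-trivial group. Choose a cyclic subgroup $\Gamma=\langle t\rangle$ whose order is either a prime $p$ or infinite; in the second case put $p=2$. Let $\zeta$ be a primitive $p$th root of unity and $\mathbb K=\Q(\zeta)$. For $c\in\Q^\times$ put
$$\widetilde R_c=\mathbb K[x,y]/(xy,\ y^p-cx^p),\qquad|x|=|y|=2.$$
It has $\mathbb K$-basis $1,x,\dots,x^p,y,\dots,y^{p-1}$. Let $t$ act $\mathbb K$-linearly by $x\mapsto x$ and $y\mapsto\zeta y$. Let $R_c\subset\widetilde R_c$ be the graded $\Q$-subalgebra of elements with rational constant term, and let $\bar R_c$ be its part of positive degree. Set $c_0=-2$ if $\Gamma$ is finite and $c_0=1$ if $\Gamma$ is infinite.

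\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item There is an isomorphism of graded algebras $R_{c_0}\rtimes\Gamma\cong R_{-1}\rtimes\Gamma$ which is the identity on $\Q[\Gamma]$.
\item The ring $R_{-1}$ has a non-zero element of degree $2$ whose $p$th power vanishes, and $R_{c_0}$ has none.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\widetilde R_c\rtimes\Gamma$ is generated over $\mathbb K[\Gamma]$ by $x$ and $y$, with the relations
$$tx=xt,\qquad ty=\zeta yt,\qquad xy=yx=0,\qquad y^p=cx^p.$$
We define a map $\widetilde R_{c_0}\rtimes\Gamma\to\widetilde R_{-1}\rtimes\Gamma$ which is the identity on $\mathbb K[\Gamma]$.

If $\Gamma$ is infinite, send $x\mapsto xt$ and $y\mapsto yt$. In the target, $(yt)^2=-y^2t^2=(xt)^2$, as required.

If $\Gamma$ is finite, put $u(t)=1+\frac1p\sum_{i=0}^{p-1}t^i$. This element takes the value $2$ at the trivial character of $\Gamma$ and $1$ at the others. So it is a unit, and $\prod_{i=0}^{p-1}u(\zeta^it)=2$. Send $x\mapsto x$ and $y\mapsto y\,u(t)$. In the target,
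$$(y\,u(t))^p=y^p\prod_{i=0}^{p-1}u(\zeta^it)=-2x^p,$$
as required.

In both cases the other relations are clear. Each basis monomial is multiplied by a unit of $\mathbb K[\Gamma]$, so the map is bijective. It restricts to the desired isomorphism.

(2) We have $(ax+by)^p=(a^p+cb^p)x^p$ for $a,b\in\mathbb K$. For $c=-1$ take $a=b=1$. For $c=1$, where $\mathbb K=\Q$ and $p=2$, the coefficient vanishes only if $a=b=0$. The same holds for $c=-2$, because $2^{1/p}$ has degree $p$ over $\Q$ and $[\mathbb K:\Q]<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $D_c$ be the $\Q$-linear dual of $R_c$. It is a simply connected cocommutative coalgebra with zero differential and an action of $\Gamma$.

We claim that the dg algebra $\Omega D_c\rtimes\Gamma$ depends only on the graded algebra $R_c\rtimes\Gamma$ under $S=\Q[\Gamma]$. Let $I=\bar R_c\otimes S$ be the positive part of the latter. It is an $S$-bimodule which is finitely generated and free on the right. Let $I^*$ be the bimodule of right $S$-linear maps $I\to S$. The product of $I$ dualizes to a map
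$$I^*\to(I\otimes_SI)^*\cong I^*\otimes_SI^*,$$
and so defines a cobar differential on the tensor algebra $T_S(s^{-1}I^*)$. Extending functionals $S$-linearly identifies $I^*$ with $\bar D_c\otimes S$, where $t\varphi t^{-1}=t\cdot\varphi$. The displayed map is then the opposite of the reduced coproduct of $D_c$, which is the reduced coproduct itself. Hence $T_S(s^{-1}I^*)=\Omega D_c\rtimes\Gamma$, which proves the claim. By Lemma \ref{lem:twist}(1),
\begin{equation}\label{eq:twist}
\Omega D_{c_0}\rtimes\Gamma\cong\Omega D_{-1}\rtimes\Gamma\qquad\text{as dg algebras under }\Q[\Gamma].
\end{equation}

Let $D_c^G=\Q\oplus(\Q[G]\otimes_{\Q[\Gamma]}\bar D_c)$ be the wedge of copies of $D_c$ indexed by $G/\Gamma$, and put
$$A_c=\Omega D_c^G\rtimes G.$$
A dg algebra map out of $A_c$ consists of a map out of $\Q[G]$ and a $G$-equivariant twisting cochain on $D_c^G$. The latter is the same as a $\Gamma$-equivariant twisting cochain on $D_c$. So $A_c$ is the pushout of $\Omega D_c\rtimes\Gamma\leftarrow\Q[\Gamma]\to\Q[G]$. By \eqref{eq:twist}, $A_{c_0}\cong A_{-1}$ as dg algebras under $\Q[G]$.

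Since $D_c^G$ is cocommutative, $A_c$ is a cocommutative dg Hopf algebra in which the generators $s^{-1}\bar D_c^G$ are primitive and the elements of $G$ are group-like. It has $H_0=\Q[G]$. Theorem \ref{thm:equivalence} gives a space $X_c$ with fundamental group $G$ and an isomorphism $\A(X_c)\cong A_c$ in $\HAH$. Take $X=X_{c_0}$ and $Y=X_{-1}$. Statement (1) follows from Remark \ref{rem:zigzag}.

Grade $A_c$ by $A_c^{(g)}=\Omega D_c^G\cdot g$. The isomorphism $\A(X_c)\cong A_c$ is homogeneous on homology, because it preserves the coproduct. By Proposition \ref{prop:graded} there is a homogeneous quasi-isomorphism $\A(X_c)\to A_c$. Its component at $1\in G$ shows that the chains on the loop space of $\widetilde X_c$ are quasi-isomorphic to $\Omega D_c^G$ as dg algebras. Therefore, as graded rings,
$$H^*(\widetilde X_c;\Q)\cong\operatorname{Ext}_{\Omega D_c^G}(\Q,\Q)\cong\Hom(D_c^G,\Q)\cong\Q\oplus\prod_{G/\Gamma}\bar R_c.$$
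By Lemma \ref{lem:twist}(2), the universal cover of $Y$ has a non-zero class of degree $2$ whose $p$th power vanishes, and the universal cover of $X$ has none. This proves (2).
\end{proof}

\begin{remark}
For $G=\mathbb Z$, the two universal covers have the rational cohomology rings of $\mathbb{CP}^2\#\mathbb{CP}^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$. The substitution $x\mapsto xt$, $y\mapsto yt$ moves classes between path components of the loop space, which is what condition (3) of Theorem \ref{thm:classification} forbids.
\end{remark}

\end{document}
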